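# Channel Coding for Gaussian Multiple-Access Channels with Expected Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\epsilon$-capacity region of the $K$-user Gaussian multiple-access channel without feedback when each power constraint $P_i$ is averaged over the messages. For every $\epsilon\in(0,1)$, the region is given by a finite-dimensional optimization with two power levels per user. For $\epsilon\le 1/5$, it is the union of the Cover–Wyner regions with powers $P_i/p_i$ over all activity probabilities satisfying $\prod_i p_i\ge 1-\epsilon$. For $\epsilon<1/e$, we find the maximal sum rate together with its exact second-order term, and we show that the threshold $1/e$ cannot be raised. The converse reduces an arbitrary code to independent two-valued power levels. It then uses a new inequality of Feige type for the probability that independent nonnegative random variables fall in a convex set.

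**Index Terms.** Multiple-access channel, Gaussian channels, $\epsilon$-capacity region, second-order coding rate, power constraint, Feige's inequality.

## I. Introduction

Consider the $K$-user Gaussian multiple-access channel (MAC) with unit noise variance. If every codeword of user $i$ has power at most $P_i$, then the minimum average error probability at blocklength $n$ and rate vector $R$ satisfies

$$
\lim_{n\to\infty}P_e(n,R)=\begin{cases}0&\text{if } R \text{ is in the interior of }\mathcal R(P),\\ 1&\text{if }R\notin\mathcal R(P),\end{cases}\tag{1}
$$

where

$$
\mathcal R(s):=\{R\in[0,\infty)^K: R(T)\le C(s(T))\text{ for all }T\subset[K]\},\qquad C(x):=\tfrac12\log(1+x). \tag{2}
$$

Here $[K]=\{1,\dots,K\}$ and $a(T)=\sum_{i\in T}a_i$. The region is due to Cover [1] and Wyner [2], and the strong converse to Fong and Tan [3] (see also [4]). For two users, second-order inner bounds appear in [5], [6], and Kosut [7] proved a converse with an $O(1/\sqrt n)$ remainder. Tan has recently obtained exact second-order regions at the corner points [8] and on the sum-rate face [9].

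All of these results constrain each codeword. If the power is instead averaged over the messages, a transmitter can give up on a fraction $\epsilon$ of its messages and spend the saved energy on the rest. The strong converse then fails, and the $\epsilon$-capacity of a single user is $C(P/(1-\epsilon))$ [10, Thm. 77]. Yang, Caire, Durisi and Polyanskiy [11] refined this to

$$
\log M^*(n,\epsilon)=nC\Big(\frac{P}{1-\epsilon}\Big)-\sqrt{V\Big(\frac{P}{1-\epsilon}\Big)\,n\log n}+o(\sqrt n),\qquad V(x):=\frac{x(x+2)}{2(1+x)^2}. \tag{3}
$$

For the two-user MAC *with feedback*, Truong, Fong and Tan [12] showed that the $\epsilon$-capacity region is Ozarow's region with powers $P_i/(1-\epsilon)$.

To our knowledge, the $\epsilon$-capacity region without feedback has not been determined for any $K\ge2$. The obstacle is that the users cannot agree on when to give up. Their powers are independent random variables, and a block in which one user is weak may still be decodable because another happens to be strong. The resulting optimization is not convex. Even if only the sum-rate constraint is kept, it contains a conjecture of Feige [13], whose full form was settled only recently by Ling [14]. The whole region involves $2^K-1$ such constraints at once.

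In this paper we determine the region for all $K$ and $\epsilon$, evaluate it explicitly for $\epsilon\le1/5$, and extend the two leading terms of (3) to the sum rate of $K$ users for $\epsilon<1/e$. The explicit evaluation rests on a new probabilistic inequality (Theorem 2).

Several ingredients come from earlier work.

- For one transmitter, the passage from a code to the distribution of its power appears in [11]. Mahmood and Wagner [17] reduce that distribution to an extreme point of a moment set and realize it by a mixture of power shells. We apply such a reduction to each user. For sums of independent variables, the reduction to two values is standard [13].
- Adapting the auxiliary output distribution to the second-moment matrix of the code is an idea of Tan [8], [9], used for $K$ users by Han and Yagi [4]. We use a smooth version of it, which gives the sharper tail bound that we need.
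- Lemma 3 is proved by the "safe move" argument of [15], [16], which simplifies Ling's proof [14].

Section II states the main result and discusses it. Section III develops the probabilistic tools. The converse is in Section IV, achievability is in Section V, and Section VI concludes. The appendices contain the remaining proofs.

## II. Formulation and Result Statement

Logarithms are natural. Fix $K\ge1$, powers $P_1,\dots,P_K>0$ and $\epsilon\in(0,1)$. Over $n$ channel uses, the output is

$$
Y=X_1+\dots+X_K+Z,
$$

where $Z\sim\mathcal N(0,I_n)$ is independent of the inputs $X_i\in\mathbb R^n$.

**Definition 1.** Let $W_1,\dots,W_K$ be independent, with $W_i$ uniform on $\{1,\dots,M_i\}$. An *$(n,M,\epsilon)$ code* consists of encoders $W_i\mapsto X_i$ and a decoder $Y\mapsto\hat W$ such that

$$
\mathbb E\|X_i\|^2\le nP_i\quad(i\in[K]),\qquad \mathbb P\big(\hat W\ne(W_1,\dots,W_K)\big)\le\epsilon .
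$$

Each encoder may use private randomness, but no randomness is shared. The codes that we construct are deterministic.

**Definition 2.** The *$\epsilon$-capacity region* $\mathcal C_\epsilon$ is the set of $R\in[0,\infty)^K$ for which there is a sequence of $(n,M,\epsilon)$ codes with $\liminf_n\frac1n\log M_i\ge R_i$ for all $i$. We write $M^*(n,\epsilon)$ for the largest value of $\prod_iM_i$ over all $(n,M,\epsilon)$ codes.

The set $\mathcal C_\epsilon$ is closed, by a diagonal argument. The power vectors that support a given rate vector $R$ form the set

$$
F_R:=\{s\in[0,\infty)^K:R\in\mathcal R(s)\}=\{s\in[0,\infty)^K: s(T)\ge e^{2R(T)}-1\text{ for all }T\}.
$$

Define

$$
\Psi(R):=\sup\big\{\mathbb P(S\in F_R): S_1,\dots,S_K\ge0\text{ independent},\ \mathbb ES_i\le P_i\big\}, \tag{4}
$$

$$
\mathcal O_\epsilon:=\bigcup_{p\in(0,1]^K:\ \prod_ip_i\ge1-\epsilon}\mathcal R\Big(\frac{P_1}{p_1},\dots,\frac{P_K}{p_K}\Big), \tag{5}
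$$

and, with $P_\Sigma=\sum_iP_i$ and $P_{\max}=\max_iP_i$,

$$
P_\epsilon:=P_\Sigma+\frac{\epsilon}{1-\epsilon}P_{\max}.
$$

We can now state our main result.

**Theorem 1.**

*(a) For every $\epsilon\in(0,1)$, we have $\mathcal C_\epsilon=\{R:\Psi(R)\ge1-\epsilon\}$. The supremum in (4) is attained by variables that take at most two values each.*

*(b) If $\epsilon\le1/5$, then $\mathcal C_\epsilon=\mathcal O_\epsilon$.*

*(c) If $\epsilon<1/e$, then*

$$
\log M^*(n,\epsilon)=nC(P_\epsilon)-\sqrt{V(P_\epsilon)\,n\log n}+O(\sqrt n). \tag{6}
$$

Part (a) follows from Corollary 1 and Propositions 1 and 3. Part (b) follows from part (a) and Corollary 2. Part (c) follows from Propositions 2 and 4.

### A. Discussion

Part (a) has the form of the outage region of a quasi-static fading MAC (cf. [18]), except that each user chooses the distribution of its own received power. Part (b) says that for $\epsilon\le1/5$ it is optimal for user $i$ to transmit at power $P_i/p_i$ with probability $p_i$ and to be silent otherwise.

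For $K=1$, (6) recovers the two leading terms of (3), with a slightly weaker remainder. For $K\ge2$, it shows the cost of having no coordination. Users who shared a coin could fall silent together and reach the sum rate $C(P_\Sigma/(1-\epsilon))$. Without the coin, only the strongest user's power is multiplied by $1/(1-\epsilon)$. With equal powers, the gain in total power is $K$ times smaller.

For every $\epsilon>1/e$, there are channels on which the conclusions of both (b) and (c) fail. Choose $1<\lambda'<\lambda$ with $e^{-1/\lambda}\le\epsilon$, and let $P_i=\bar P$ and $R_i=C(\lambda'K\bar P)/K$ for all $i$. Let

$$
S_i=\begin{cases}\lambda'K\bar P&\text{with probability }1/(\lambda K),\\ (1+\lambda'K\bar P)^{(K-1)/K}-1&\text{otherwise.}\end{cases}
$$

For fixed $K$ and large $\bar P$, we have $\mathbb ES_i\le\bar P$. The constraints of $F_R$ with $T\ne[K]$ always hold. The remaining one holds if some user takes its larger value, which has probability at least $1-e^{-1/\lambda}\ge 1-\epsilon$. By part (a), the sum rate $C(\lambda'K\bar P)$ is achievable. It exceeds $C(P_\epsilon)$ once $(\lambda'-1)K>\epsilon/(1-\epsilon)$. On the other hand, no point of $\mathcal O_\epsilon$ has sum rate above $C(P_\epsilon)$, because $\sum_i(1/p_i-1)\le\prod_i(1/p_i)-1$.

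For two users, the region is explicit for every $\epsilon\in(0,1)$. Put $a_i=e^{2R_i}-1$ and $c=e^{2(R_1+R_2)}-1$. Appendix A shows that $R\in\mathcal C_\epsilon$ if and only if either $R\in\mathcal O_\epsilon$ or

$$
a_1\le P_1,\quad a_2\le P_2,\quad c>P_1+P_2,\quad (c-a_1-P_2)(c-a_2-P_1)\le\epsilon\,(a_1a_2)^2. \tag{7}
$$

## III. Preliminaries to the Proof

We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$, and $\Phi$ denotes the standard normal CDF. A set $F\subset[0,\infty)^K$ is *increasing* if $s\in F$ and $s'\ge s$ coordinatewise imply $s'\in F$. Each $F_R$ is closed, convex and increasing.

**Lemma 1.** *Let $S_1,\dots,S_K$ be independent with finite means, and let $f$ be bounded and measurable. There are independent $S'_1,\dots,S'_K$ such that $S_i'$ takes at most two values, both in the support of $S_i$, and such that $\mathbb ES_i'=\mathbb ES_i$ and $\mathbb Ef(S')\ge\mathbb Ef(S)$.*

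*Proof.* A distribution $\mu$ with mean $m$ is a mixture of the point mass at $m$ and of the mean-$m$ distributions on pairs $\{l,h\}$ with $l<m<h$. The point mass has weight $\mu(\{m\})$, and the pairs have weight proportional to $(h-l)\mu(dl)\mu(dh)$. Hence $\mathbb Ef(S)$ is an average of expectations under products of such distributions, and one of these is at least the average. ∎

**Corollary 1.** *The supremum in (4) is attained by variables that take at most two values each.*

*Proof.* Truncating each $S_i$ at $e^{2R([K])}-1$ does not change the event $\{S\in F_R\}$. By Lemma 1, the supremum is therefore over a compact set of values and probabilities. The objective is upper semicontinuous on this set because $F_R$ is closed. ∎

We use the following form of Feige's conjecture [13]. It reduces to the case of unit means by adding constants and rescaling.

**Lemma 2 (Ling [14]).** *If $S_1,\dots,S_K\ge0$ are independent with $\mathbb ES_i\le\mu$, then for all $\delta>0$,*

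$$
\mathbb P\Big(\sum_iS_i<\sum_i\mathbb ES_i+\delta\Big)\ge\min\Big\{\frac{\delta}{\delta+\mu},\frac1e\Big\}.
$$

Define

$$
G(\lambda):=\min\Big\{\frac{(\lambda-P_\Sigma)^+}{(\lambda-P_\Sigma)^++P_{\max}},\frac1e\Big\}.
$$

This function is nondecreasing and $(1/P_{\max})$-Lipschitz. For $\epsilon<1/e$, it satisfies $G(P_\epsilon)=\epsilon$ and $G'(P_\epsilon)>0$. By Lemma 2, if $\gamma\ge0$ and the $S_i\ge0$ are independent with $\mathbb ES_i\le P_i+\gamma$, then

$$
\mathbb P\Big(\sum_iS_i<\lambda\Big)\ge G(\lambda)-\frac{(K+1)\gamma}{P_{\max}}\qquad\text{for all }\lambda\in\mathbb R. \tag{8}
$$

Lemma 2 handles one linear constraint. To handle several, we first show that a sum has a small negative part if it is rarely negative and no single summand can make it negative with high probability.

**Lemma 3.** *Let $U$ be a constant plus a finite sum of independent variables $U_j$, each taking exactly two values. Suppose that $\alpha:=\mathbb P(U<0)\le1/5$ and that $\mathbb P(U\ge0\mid U_j\text{ takes its lower value})\ge2/5$ for every $j$. Then $\mathbb EU^-\le5\alpha\,\mathbb EU^+$.*

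*Proof.* See Appendix B. ∎

**Theorem 2.** *Let $F\subset[0,\infty)^K$ be closed, convex and increasing. Let $S_1,\dots,S_K\ge0$ be independent with $\mathbb ES_i\le P_i$. If $\mathbb P(S\in F)\ge4/5$, then there is a point $s\in F$ with $s_i\ge P_i$ for all $i$ and*

$$
\prod_{i=1}^K\frac{P_i}{s_i}\ge\mathbb P(S\in F).
$$

**Corollary 2.** *If $R\in\mathcal O_\epsilon$, then $\Psi(R)\ge1-\epsilon$. For $\epsilon\le1/5$, the converse also holds.*

*Proof.* For the first claim, let $S_i=P_i/p_i$ with probability $p_i$ and $S_i=0$ otherwise. For the second, apply Theorem 2 to $F_R$ and a maximizer of (4), and put $p_i=P_i/s_i$. ∎

### A. Proof of Theorem 2

By rescaling the coordinates, adding nonnegative constants and applying Lemma 1, we may assume that $\mathbb ES_i=P_i=1$ and that each $S_i$ takes at most two values. None of these steps decreases $p:=\mathbb P(S\in F)$.

For each nonconstant $S_i$, let $l_i<1<h_i$ be its values, and put

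$$
d_i=h_i-l_i,\qquad q_i=\mathbb P(S_i=l_i),\qquad \rho_i=\mathbb P(S\in F\mid S_i=l_i).
$$

Since the mean is one, $h_i=1+q_id_i$ and $(1-q_i)d_i=1-l_i\le1$. Let $A$ be the set of nonconstant indices with $\rho_i<2/5$, and define

$$
Q=\sum_{i\in A}q_i,\qquad \pi=\prod_{i\in A}(1-q_i),\qquad r=\sum_{i\in A}q_i\rho_i,\qquad \eta=\mathbb P(S\notin F\mid S_i=h_i\text{ for all }i\in A).
$$

Because $F$ is increasing, $\eta\le1-p\le1/5$. The union bound gives

$$
p\le\pi(1-\eta)+r. \tag{9}
$$

**Step 1: the low values in $A$ are rare.** We claim that

$$
Q\le\tfrac35,\qquad \pi\ge\tfrac25,\qquad 5\eta+Q/\pi\le1. \tag{10}
$$

For $i\in A$, we have $1/5\ge1-p\ge q_i(1-\rho_i)$, so $q_i\le1/3$. If $Q>3/5$, then some $A'\subset A$ has $x:=\sum_{i\in A'}q_i\in[3/5,14/15]$. The union bound over $A'$ gives $p\le e^{-x}+2x/5$. This convex function is below $0.79$ at both endpoints, which contradicts $p\ge4/5$. Hence $Q\le3/5$, and $\pi\ge1-Q\ge2/5$.

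If the last inequality in (10) failed, then $\pi\eta>(\pi-Q)/5$. Using $r\le 2Q/5$ in (9), we would get

$$
p<\tfrac45\pi+\tfrac35Q\le\tfrac45e^{-Q}+\tfrac35Q\le\tfrac45 .
$$

The final step holds on $[0,3/5]$ by convexity, since the value at $Q=3/5$ is $0.7990\ldots$. This contradiction proves (10).

**Step 2: choice of the point.** Let

$$
s_i=1+q_id_i\Big(1-\frac{\rho_i}{\pi}\Big)=h_i-\frac{q_id_i\rho_i}{\pi}\quad(i\in A),\qquad s_i=1\quad(i\notin A).
$$

For $i\in A$, we have $\rho_i<\pi$ and $d_i\le1/(1-q_i)$, so $1\le s_i\le(1-q_i\rho_i/\pi)/(1-q_i)$. Together with (9), this yields

$$
\prod_is_i\le\frac{e^{-r/\pi}}{\pi}\le\frac1{\pi+r}\le\frac1p .
$$

**Step 3: the point lies in $F$.** Since $F$ is closed and convex, it suffices to show that $w\cdot s\ge b$ whenever $w\cdot z\ge b$ for all $z\in F$. Any such $w$ is nonnegative because $F$ is increasing and nonempty. Put

$$
U=\sum_{i\in A}w_ih_i+\sum_{j\notin A}w_jS_j-b .
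$$

Then $\mathbb P(U<0)\le\eta$. Also $U\ge w\cdot S-b$, so $\mathbb P(U\ge0\mid S_j=l_j)\ge\rho_j\ge2/5$ for each nonconstant $S_j$ with $j\notin A$. Lemma 3 and (10) give

$$
\mathbb EU\ge(1-5\eta)\,\mathbb EU^+\ge\frac Q\pi\,\mathbb EU^+. \tag{11}
$$

Now fix $i\in A$. If $S_i=l_i$ and $S\in F$, then $U-w_id_i\ge w\cdot S-b\ge0$. Since $U$ is independent of $S_i$, it follows that $\rho_i\le\mathbb P(U\ge w_id_i)$, and hence $w_id_i\rho_i\le\mathbb EU^+$. Therefore, by (11),

$$
w\cdot s-b=\mathbb EU-\frac1\pi\sum_{i\in A}q_iw_id_i\rho_i\ge\mathbb EU-\frac Q\pi\,\mathbb EU^+\ge0. \qquad ∎
$$

## IV. Converse

We begin with two bounds for codes whose energy is bounded almost surely. The first applies above capacity. The second applies slightly below capacity, where the error probability is polynomially small. Put

$$
\sigma(x):=\sqrt{2x(x+2)}=\frac{\sqrt{V(x)}}{C'(x)},\qquad \beta_n:=n^{-1/2}e^{\sqrt{\log n}}.
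$$

**Lemma 4.** *Let $J\subset(0,\infty)$ be compact. There are constants $B$ and $n_*$, depending only on $J$ and $K$, such that the following holds for all $n\ge n_*$ and $g\in J$. Let $(W_i,X_i)$, $i\in T\subset[K]$, be independent pairs, where $W_T=(W_i)_{i\in T}$ is discrete and*

$$
\sum_{i\in T}\|X_i\|^2\le nw\ \text{ a.s.},\qquad \max_m\mathbb P(W_T=m)\le n^{3K}e^{-nC(g)} .
$$

*Then every estimator of $W_T$ from $\sum_{i\in T}X_i+Z$, randomized or not, has error probability at least*

$$
1-\frac{B}{n(g-w)^2}\qquad\text{if }w<g, \tag{12}
$$

*and at least*

$$
\beta_n\qquad\text{if }w\le g+\sigma(g)\frac{\sqrt{\log n}-B}{\sqrt n}. \tag{13}
$$

*Proof.* See Appendix C. ∎

**Remark 1.** The comparable bound in [4] has $\sqrt n$ in place of $n$ in (12). The factor $n$ and the integrability of $(g-w)^{-2}$ at large gaps are both used in the proof of Proposition 2.

The next lemma transfers these bounds to a code under the expected power constraint.

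**Lemma 5.** *For large $n$ and any $(n,M,\epsilon)$ code, there are independent $S_1,\dots,S_K\ge0$, each taking at most two values, and a function $\operatorname{err}$ from their joint support to $[0,1]$, such that*

$$
\mathbb ES_i\le P_i+O(1/n),\qquad \mathbb E\operatorname{err}(S)\le\epsilon+O(1/n). \tag{14}
$$

*The implied constants depend only on $K$ and the powers. Moreover, whenever $g\in J$ and $\sum_{i\in T}\log M_i\ge nC(g)$, the value $\operatorname{err}(s)$ obeys the lower bounds (12) and (13) with $w=s(T)$.*

*Proof.* See Appendix D. ∎

The converse halves of parts (a) and (c) are as follows.

**Proposition 1.** *If $R\in\mathcal C_\epsilon$, then $\Psi(R)\ge1-\epsilon$.*

**Proposition 2.** *If $\epsilon<1/e$, then $\log M^*(n,\epsilon)\le nC(P_\epsilon)-\sqrt{V(P_\epsilon)n\log n}+O(\sqrt n)$.*

### A. Proof of Proposition 1

Fix $\gamma>0$. For each $T$ with $R(T)>0$, let $g_T=(e^{2R(T)}-1)/(1+\gamma)$. For large $n$, the codes achieving $R$ satisfy $\sum_{i\in T}\log M_i\ge nC(g_T)$ for all such $T$. Apply Lemma 5.

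If $(1+\gamma)^2s\notin F_R$, then $s(T)<g_T/(1+\gamma)$ for some such $T$, and (12) gives $\operatorname{err}(s)\ge1-O(1/n)$. By (14),

$$
\mathbb P\big((1+\gamma)^2S\in F_R\big)\ge1-\epsilon-O(1/n).
$$

Independently for each $i$, let $S_i'=(1+\gamma)^2S_i$ with probability $(1+\gamma)^{-3}$, and let $S_i'=0$ otherwise. For large $n$, we have $\mathbb ES_i'\le P_i$. Hence

$$
\Psi(R)\ge(1+\gamma)^{-3K}\big(1-\epsilon-O(1/n)\big).
$$

Let $n\to\infty$ and then $\gamma\to0$. ∎

### B. Proof of Proposition 2

Take $J=[P_\epsilon/2,2P_\epsilon]$, and let $B$ be as in Lemma 4. For a constant $\kappa$ to be chosen, put

$$
u=\sqrt{\frac{\log n}{n}},\qquad g=P_\epsilon-\sigma(P_\epsilon)u+\frac{\kappa}{\sqrt n},\qquad \lambda=g+\sigma(g)\Big(u-\frac B{\sqrt n}\Big).
$$

Then

$$
\lambda=P_\epsilon+\frac{\kappa-B\sigma(P_\epsilon)+o(1)}{\sqrt n}. \tag{15}
$$

By Taylor's theorem, $nC(g)$ has the form of the claimed upper bound. It thus suffices to find $\kappa$ such that, for large $n$, no $(n,M,\epsilon)$ code has $\sum_i\log M_i\ge nC(g)$. Below, $n$ is large depending on $\kappa$, but the implied constants do not depend on $\kappa$.

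Suppose that such a code exists. Apply Lemma 5 with $T=[K]$, and let $L=\sum_iS_i$. We will prove that

$$
\mathbb E\operatorname{err}(S)\ge G(\lambda)-O(n^{-1/2}). \tag{16}
$$

By (14) and (15), this implies $\epsilon\ge\epsilon+(G'(P_\epsilon)\kappa-O(1))/\sqrt n$, which is false for large $\kappa$.

Let $\Theta$ be uniform on $(0,1)$ and independent of $S$. Put $\xi=\sqrt{B/(n(1-\Theta))}$, so that $\mathbb E\xi=O(n^{-1/2})$. For $w<g$, the event $\{w<g-\xi\}$ equals $\{\Theta<1-B/(n(g-w)^2)\}$. Hence, with $w=s([K])$, the bounds (12) and (13) give

$$
\operatorname{err}(s)\ge\mathbb P(w<g-\xi), \tag{17}
$$

$$
\operatorname{err}(s)\ge\beta_n\mathbf 1\{w<\lambda\}+\mathbb P(\Theta>\beta_n,\ w<g-\xi). \tag{18}
$$

For (18), note that $g<\lambda$, and that for $w<\lambda$ its right side is the maximum of $\beta_n$ and the right side of (17).

Let $\tau=(\log n)^{-1/2}$. Call a value of $S_i$ *rare* if its probability is below $\tau$. Call a vector $s$ in the support of $S$ *common* if none of its coordinates is rare.

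**Case 1: some common $s$ has $g-n^{-1/4}\le s([K])<\lambda$.** This vector has probability at least $\tau^K$. By (8),

$$
\mathbb P(L<\lambda)\ge\mathbb P(L<g-n^{-1/4})+\tau^K\ge G(\lambda)-O(n^{-1/4})+\tau^K\ge G(\lambda)+\tau^K/2 .
$$

Applying (8) conditionally on $\Theta$ and using $\lambda-g=O(u)$, we also obtain

$$
\mathbb P(\Theta>\beta_n,\ L<g-\xi)\ge(1-\beta_n)G(\lambda)-O(u).
$$

By (18), $\mathbb E\operatorname{err}(S)\ge G(\lambda)+\beta_n\tau^K/2-O(u)$. Since $\beta_n\tau^K/u\to\infty$, (16) follows.

**Case 2: there is no such vector.** Increase every rare value by $\lambda-g$. The modified variables are independent, and their means are at most $P_i+O(1/n)+O(\tau u)=P_i+O(n^{-1/2})$. Let $L'$ be their sum. For $s$ in the support of $S$, write $w$ and $w'$ for the corresponding values of $L$ and $L'$. We claim that

$$
\operatorname{err}(s)\ge\mathbb P(w'<\lambda-\xi)-B/\sqrt n. \tag{19}
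$$

If $s$ is not common, then $w'\ge w+\lambda-g$, so (19) follows from (17). If $s$ is common, then $w'=w$, and there are two possibilities. When $w\ge\lambda$, the claim is trivial. When $w<g-n^{-1/4}$, it follows from (12).

Average (19) over $S$ and apply (8) to $L'$ conditionally on $\xi$. This gives

$$
\mathbb E\operatorname{err}(S)\ge\mathbb EG(\lambda-\xi)-O(n^{-1/2})\ge G(\lambda)-O(n^{-1/2}),
$$

which is (16). ∎

## V. Achievability

For part (c), we need a MAC code whose sum rate has the single-user dispersion $V$. Plain time division does not suffice, because each user would need its own backoff. We use time division together with a short block shared by all users, and we decode jointly. This is an instance of coded time sharing between power splits [6], which Tan [9] showed to reduce the sum-rate dispersion.

**Lemma 6.** *Let $s$ range over a compact subset of $(0,\infty)^K$, and put $g=s([K])$ and*

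$$
\Lambda=nC(g)-\sqrt{V(g)\,n\log n}-2\sqrt n .
$$

*For large $n$, there is a deterministic code with $M_i=\lfloor\exp(s_i\Lambda/g)\rfloor$ in which every codeword of user $i$ has energy at most $ns_i$. Its average error probability is $O(n^{-1/2})$, uniformly in $s$.*

*Proof.* See Appendix E. ∎

**Proposition 3.** *If $\Psi(R)\ge1-\epsilon$, then $R\in\mathcal C_\epsilon$.*

**Proposition 4.** *For every $\epsilon\in(0,1)$, we have $\log M^*(n,\epsilon)\ge nC(P_\epsilon)-\sqrt{V(P_\epsilon)n\log n}-O(\sqrt n)$.*

### A. Proof of Proposition 3

Users with $R_i=0$ can stay silent, so assume that all rates are positive. Let $S$ be a maximizer of (4) as in Corollary 1, and fix $\gamma\in(0,1/2)$. Choose $H>0$ at least as large as $e^{2R([K])}-1$ and all values of the $S_i$. Choose $t\in(0,1)$ with $tH\le\gamma\min_iP_i/2$.

Independently for each $i$, let $S_i'=H$ with probability $t$, and let $S'_i=(1-\gamma)S_i$ otherwise. Then $\mathbb ES_i'<P_i$. Call $s$ *good* if $s/(1-\gamma)\in F_R$. Since $F_R$ is increasing,

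$$
\mathbb P(S'\text{ is good})\ge\Psi(R)+t^K(1-\Psi(R))>1-\epsilon. \tag{20}
$$

By concavity of $C$, every good $s$ satisfies $(1-2\gamma)R(T)<C(s(T))$ for all nonempty $T$.

**Scheme.** Give user $i$ a total of $\lceil e^{n(1-2\gamma)R_i}\rceil$ messages. Split them into at most three classes, one for each value of $S_i'$, in proportions that converge to the distribution of $S_i'$. The first $K$ channel uses form a preamble. In its $i$th slot, user $i$ sends $kn^{1/4}$, where $k\in\{1,2,3\}$ is the class of its message, and the other users send zero. The remaining $n-K$ symbols of each codeword are i.i.d. centered Gaussian, with variance equal to the value associated with the class. The receiver estimates the classes from the preamble and then decodes optimally within them.

**Analysis.** The class estimates are correct with probability tending to one. For each good $s$, the selected subcodebooks form a Gaussian random code whose rates satisfy all constraints of $\mathcal R(s)$ strictly. By the MAC coding theorem [19, Sec. 15.3], the error probability of this subcode tends to zero in expectation over the codebooks, and hence in probability. The average power of codebook $i$ converges in probability to $\mathbb ES_i'<P_i$.

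By (20), some realization is therefore an $(n,M,\epsilon)$ code for each large $n$. Thus $(1-2\gamma)R\in\mathcal C_\epsilon$. Letting $\gamma\to0$ completes the proof. ∎

### B. Proof of Proposition 4

Assume that $P_1=P_{\max}$. Let $B_1/\sqrt n$ bound the error probability in Lemma 6 on a compact neighborhood of $(P_1/(1-\epsilon),P_2,\dots,P_K)$. Put

$$
p=\frac{1-\epsilon}{1-B_1/\sqrt n},\qquad s_1=\frac{P_1}{p(1+2/n)},\qquad s_i=P_i\quad(i\ge2).
$$

Take the code of Lemma 6 for $s$. Enlarge the first message set from $M_1$ to $\lfloor M_1/p\rfloor$ by adding messages that are sent as the zero vector, and keep the decoder unchanged.

For large $n$, the original messages form a fraction between $p$ and $p(1+2/n)$ of the enlarged set. Hence the power constraints hold, and decoding is correct with probability at least $p(1-B_1/\sqrt n)=1-\epsilon$. Finally, $s([K])=P_\epsilon-O(n^{-1/2})$ and $\sum_i\log M_i\ge\Lambda-O(1)$, which gives the claim. ∎

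## VI. Concluding Remarks

We characterized the $\epsilon$-capacity region of the Gaussian MAC under expected power constraints. Independent on–off transmission achieves the whole region for $\epsilon\le1/5$. For $\epsilon<1/e$, on–off transmission by the strongest user alone achieves the optimal sum rate to second order.

Two questions remain open. First, the largest threshold up to which $\mathcal C_\epsilon=\mathcal O_\epsilon$ holds for all $K$ and all powers lies in $[1/5,1/e]$, and we have not determined it. Second, our second-order result concerns only the maximal sum rate. At other boundary points, we expect the coefficient to involve an optimization over power splits, as in [9].

## Appendix A: The Two-User Region

Suppose that $R\in\mathcal C_\epsilon\setminus\mathcal O_\epsilon$, and let $S$ be a maximizer of (4) as in Corollary 1. Consider the points of its support that lie in $F_R$. Suppose that they form a product set $A_1\times A_2$. With $p_i=\mathbb P(S_i\in A_i)$, Markov's inequality gives $P_i/p_i\ge\min A_i$, so $R\in\mathcal O_\epsilon$, a contradiction.

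Hence each $S_i$ has two values $l_i<h_i$, and only $(l_1,l_2)$ lies outside $F_R$. It follows that $a_i\le l_i\le P_i$. Also $\delta:=c-P_1-P_2>0$, since otherwise $R\in\mathcal R(P)$. Put $u_i=P_i-l_i\in[0,P_i-a_i]$. The sum constraint gives $h_i-l_i\ge\delta+u_1+u_2$, and the mean constraint gives $\mathbb P(S_i=h_i)\le u_i/(h_i-l_i)$. Therefore

$$
\epsilon\ge\mathbb P(S\notin F_R)\ge\psi(u_1,u_2):=\frac{(\delta+u_1)(\delta+u_2)}{(\delta+u_1+u_2)^2}.
$$

The derivative of $\psi$ in $u_1$ has the sign of $u_2-\delta-u_1$, and symmetrically for $u_2$. So the minimum of $\psi$ over the rectangle is attained at a vertex, where $\psi\le\epsilon$.

If that vertex had $u_2=0$, then $\epsilon\ge\delta/(\delta+P_1)$. Since $(P_1+\delta,P_2)\in F_R$, this would give $R\in\mathcal O_\epsilon$. The case $u_1=0$ is symmetric. The vertex is thus $u_i=P_i-a_i$, where $\psi\le\epsilon$ is the last inequality in (7), because $c-a_1-a_2=a_1a_2$.

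Conversely, if (7) holds, let $S_i$ have mean $P_i$ and values in $\{a_i,a_i+a_1a_2\}$. Then $\mathbb P(S\notin F_R)=\psi(P_1-a_1,P_2-a_2)\le\epsilon$, so $R\in\mathcal C_\epsilon$. The inclusion $\mathcal O_\epsilon\subset\mathcal C_\epsilon$ follows from Corollary 2.

## Appendix B: Proof of Lemma 3

Assume that $\alpha>0$, and put $D=\mathbb EU^-/\alpha$. We must show that $D\le5\,\mathbb EU^+$.

Let $m_j$ be the mean of $U_j$ minus its lower value. Let $U^{(j)}$ be $U$ with $U_j$ frozen at its lower value. Then $U-U^{(j)}$ is nonnegative, has mean $m_j$, and is independent of $U^{(j)}$. Hence

$$
\mathbb EU^+\ge m_j\,\mathbb P(U^{(j)}\ge0)\ge\tfrac25m_j .
$$

This proves the claim if $D\le2m_j$ for some $j$. Assume from now on that $m_j<D/2$ for all $j$. We follow the safe-move argument of [15], [16]. We give the details because those papers assume that the mean is below the threshold, whereas here $\mathbb EU$ may be positive.

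For a sum $N$ of the same type with $\mathbb P(N<0)>0$, let $D(N)=\mathbb E[-N\mid N<0]$ and

$$
f=(-N-D(N))\mathbf 1\{N<0\}.
$$

Then $\mathbb Ef=0$ and $\operatorname{Cov}(-N,f)=\mathbb Ef^2\ge0$. If $N$ is not constant, some nonconstant summand therefore has $\operatorname{Cov}(-U_j,f)\ge0$. This means that $f$ has nonnegative conditional mean when $U_j$ is low, that is, $D(N^{(j)})\ge D(N)$. Also, $(x+y)^-\ge x^--y\mathbf 1\{x<0\}$ for $y\ge0$, so

$$
\mathbb EN^-\ge\mathbb E(N^{(j)})^--m_j\,\mathbb P(N^{(j)}<0)=\Big(1-\frac{m_j}{D(N^{(j)})}\Big)\mathbb E(N^{(j)})^-. \tag{21}
$$

Starting from $N_0=U$, freeze such summands one at a time until a constant $N_\ell<0$ remains. Label the summands in the order in which they are frozen. Put $z_k=-\mathbb EN_k$, so that $z_k-z_{k-1}=m_k$. Then

$$
D(N_k)\ge\max\{D,z_k\},\qquad z_0\le\alpha D<D\le D(N_\ell)=z_\ell .
$$

Let $t\ge1$ be the first index with $z_t\ge D$. We iterate (21), noting that all factors are positive. For $k\ge t$, the factor is at least $z_{k-1}/z_k$, and these ratios telescope. We obtain

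$$
\alpha D=\mathbb EU^-\ge z_{t-1}\prod_{k<t}\Big(1-\frac{m_k}D\Big),
$$

that is,

$$
\alpha\ge\Big(1-\frac{D-z_{t-1}}D\Big)\prod_{k<t}\Big(1-\frac{m_k}D\Big).
$$

The numbers $D-z_{t-1},m_1,\dots,m_{t-1}$ lie in $[0,D/2]$, and their sum is $D+\mathbb EU$. Since $1-y\ge4^{-y}$ on $[0,1/2]$, we get $\alpha\ge4^{-1-\mathbb EU/D}$. Consequently,

$$
\mathbb EU^+=\mathbb EU+\alpha D\ge D\Big(\log_4\frac1\alpha-1+\alpha\Big)\ge D\Big(\log_45-\frac45\Big)>\frac D5,
$$

where we used that $\log_4(1/\alpha)+\alpha$ is decreasing on $(0,1/5]$. ∎

## Appendix C: Proof of Lemma 4

All sums over users are over $T$. Let $X=\sum_iX_i$, $Y=X+Z$, $a=1/(1+g)$ and $\Gamma=\sum_i\mathbb E[X_iX_i^{\mathsf T}]$, so that $\operatorname{tr}\Gamma\le nw$. For $\theta>0$, let $q$ be the density of $\mathcal N(0,(1+g)(I+\theta\Gamma))$. With $\varphi$ the density of $Z$, put $\imath=\log(\varphi(Y-X)/q(Y))$.

On the event $\{\imath\le nC(g)-x\}$, we have $\varphi(Y-X)\le e^{nC(g)-x}q(Y)$. Integrating over the decision regions gives the usual information-spectrum bound (cf. [20]):

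$$
\mathbb P(\text{error})\ge\mathbb P(\imath\le nC(g)-x)-n^{3K}e^{-x}. \tag{22}
$$

Let $D=I-(I+\theta\Gamma)^{-1}$, so that $0\preceq D\preceq I$, and let $v=(I-D)X$. Using $\log\det(I+\theta\Gamma)\le\theta nw$ and $Z^{\mathsf T}(I-D)Z\le\|Z\|^2$, we find

$$
2(\imath-nC(g))\le\theta nw+a\big[X^{\mathsf T}(I-D)X+2\langle v,Z\rangle-g\|Z\|^2\big]. \tag{23}
$$

**The cross terms.** Let $D'=(D+D^2)/2$ and $\Delta_i=X_i^{\mathsf T}D'X_i\ge0$. Then

$$
X^{\mathsf T}(I-D')X\le nw-\sum_i\Delta_i+\sum_{i\ne j}X_i^{\mathsf T}(I-D')X_j .
$$

The matrices $\Gamma$, $D$ and $D'$ commute. Moreover, $I-D'=(I-D)(I+D/2)$ and $\theta\Gamma(I-D)=D$. Hence

$$
(I-D')\Gamma(I-D')\preceq\frac94\Gamma(I-D)^2\preceq\frac{9}{4\theta}D\preceq\frac{9}{2\theta}D'.
$$

For $i\ne j$, independence now shows that the conditional second moment of $X_i^{\mathsf T}(I-D')X_j$ given $X_i$ is at most $9\Delta_i/(2\theta)$. For $t>0$, we have $(\Delta_i/K+t/K^2)^2\ge4\Delta_it/K^3$. Chebyshev's inequality therefore gives

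$$
\mathbb P\Big(X_i^{\mathsf T}(I-D')X_j>\frac{\Delta_i}K+\frac t{K^2}\Big)\le\frac{9K^3}{8\theta t}.
$$

Put $H=nw+t$. By the union bound over ordered pairs, the event $\mathcal G=\{X^{\mathsf T}(I-D')X\le H\}$ satisfies

$$
\mathbb P(\mathcal G^c)\le\frac{2K^5}{\theta t}. \tag{24}
$$

Since $(I-D)^2\preceq I-D'$ and $I-D=\frac13(I-D)^2+\frac23(I-D')$, on $\mathcal G$ we have

$$
\|v\|^2\le H,\qquad X^{\mathsf T}(I-D)X\le\tfrac13\|v\|^2+\tfrac23H\le H. \tag{25}
$$

**Proof of (12).** Let $y=g-w$. Taking $B\ge1$, we may assume that $ny^2\ge1$. Choose $t=ny/4$ and $\theta=ay/(4g)$. On $\mathcal G$, (23) and (25) give

$$
2(\imath-nC(g))\le a(\zeta-ny/2),\qquad \zeta:=2\langle v,Z\rangle-g(\|Z\|^2-n).
$$

Given $X$, the variable $\zeta$ has mean zero, and on $\mathcal G$ its variance is at most $n\sigma(g)^2$. By (24) and Chebyshev's inequality for the event $\{\zeta>ny/4\}$,

$$
\mathbb P\big(\imath>nC(g)-any/8\big)=O\big(1/(ny^2)\big).
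$$

Since $ny\ge\sqrt n$ and $y$ is bounded, also $n^{3K}e^{-any/8}=O(1/(ny^2))$. Now apply (22) with $x=any/8$.

**Proof of (13).** Write $\sigma=\sigma(g)$. The hypothesis remains true when $w$ is increased, so we may assume that $w=g+\sigma(\sqrt{\log n}-B)/\sqrt n$. For large $n$, this lies in $[g,g+1]$. Choose $\theta=n^{-1/2}$ and $t=4K^5\sqrt n$, so that $\mathbb P(\mathcal G)\ge1/2$.

Condition on a value of $X$ for which $\mathcal G$ holds. Let $Z_v$ be the component of $Z$ along $v$, or along any unit vector if $v=0$. The function $x\mapsto x^2/3+2xZ_v$ is convex, so its maximum on $[0,\sqrt H]$ is at an endpoint. If $Z_v\ge-\sqrt H/6$, the maximum is at $\sqrt H$. This condition fails with probability $O(1/n)$. When it holds, (23) and (25) give

$$
2(\imath-nC(g))\le w\sqrt n+a\big[\sigma\sqrt n(\sqrt{\log n}-B)+t+\zeta'\big],\qquad \zeta':=2\sqrt HZ_v-g(\|Z\|^2-n).
$$

If $B$ is large enough, depending only on $J$ and $K$, then the right side is at most $-2(3K+1)\log n$ whenever

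$$
\zeta'\le-\sigma\sqrt n(\sqrt{\log n}-3). \tag{26}
$$

By rotational invariance, $\zeta'$ has the distribution of $\sum_{k=1}^n[2\sqrt{H/n}\,Z_k-g(Z_k^2-1)]$. The summands are i.i.d. and centered, with bounded third absolute moment and variance $\sigma^2+O(\sqrt{\log n/n})$. By the Berry–Esseen theorem, (26) has probability at least $\Phi(2-\sqrt{\log n})-O(n^{-1/2})$ for large $n$. Using (22) with $x=(3K+1)\log n$, we conclude that

$$
\mathbb P(\text{error})\ge\tfrac12\Phi(2-\sqrt{\log n})-O(n^{-1/2}).
$$

The first term is of order $n^{-1/2}e^{2\sqrt{\log n}}/\sqrt{\log n}$, so the right side exceeds $\beta_n$ for large $n$. ∎

## Appendix D: Proof of Lemma 5

Let $\tilde S_i=\lceil\|X_i\|^2\rceil/n$. These variables are independent, and $\mathbb E\tilde S_i\le P_i+1/n$. Call a value of $\tilde S_i$ *regular* if it is at most $n$ and has probability at least $n^{-3}$. There are at most $n^2+1$ possible values in $[0,n]$. Together with Markov's inequality, this shows that $\tilde S_i$ is regular with probability $1-O(1/n)$.

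For a vector $s$ of regular values, let $\operatorname{err}(s)$ be the conditional error probability of the code given $\tilde S=s$. Conditioned on all being regular, the $\tilde S_i$ remain independent and satisfy (14). Lemma 1 with $f=-\operatorname{err}$ then provides the variables $S_i$.

Given $\tilde S=s$, the pairs $(W_i,X_i)$ are independent, $\|X_i\|^2\le ns_i$, and each value of $W_i$ has conditional probability at most $n^3/M_i$. An observer of $\sum_{i\in T}X_i+Z$ can simulate the other inputs and run the decoder. This estimates $W_T$ with error probability at most $\operatorname{err}(s)$. Lemma 4 therefore applies with $w=s(T)$. ∎

## Appendix E: Proof of Lemma 6

**The ensemble.** Let $\alpha_i=s_i/g$. Divide the channel uses into a shared block of length $n_0=\lceil n^{3/4}\rceil$ and private blocks of lengths $n_i=\lfloor\alpha_i(n-n_0)\rfloor$. At most $K$ channel uses are left idle. Let $\mu_i$ be the centered Gaussian distribution with independent coordinates whose variance is $s_i$ on the shared block, $g$ on the $i$th private block, and zero elsewhere.

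Draw the codewords of user $i$ independently from $\mu_i$, conditioned on having energy at most $n_0s_i$ on the shared block and energy in $[n_ig-1,n_ig]$ on the private block. The total energy is then at most $ns_i$. The conditioning event has probability of order $n^{-1/2}$. So for large $n$, the codeword distribution has density at most $n$ with respect to $\mu_i$.

**The decoder.** We use threshold decoding, as in [5], [20]. For nonempty $T$, let $q_T$ be the density of $\sum_{i\in T}X_i+Z$ when the $X_i\sim\mu_i$ are independent. Put

$$
\imath_T(x,y)=\log\frac{\varphi(y-\sum_ix_i)}{q_T(y-\sum_{i\notin T}x_i)},\qquad \gamma_T=\sum_{i\in T}\log M_i+(K+1)\log n .
$$

The decoder looks for a unique message vector whose codewords satisfy $\imath_T>\gamma_T$ for all nonempty $T$.

Consider a message vector that differs from the transmitted one exactly on $T$. Its codewords in $T$ are independent of $Y$ and of its other codewords. The function $e^{\imath_T}$ integrates to one against $\prod_{i\in T}\mu_i$. By Markov's inequality, the vector passes the test for $T$ with probability at most $n^Ke^{-\gamma_T}$. Thus the probability that some incorrect vector passes all tests is at most $2^K/n$.

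It remains to bound the probability that the transmitted vector fails a test. Under $\prod_i\mu_i$, each $\imath_T$ is a sum of independent per-letter terms that are uniformly subexponential. Bernstein's inequality and a change of measure show the following for our ensemble: a sum of at most $m$ of these terms falls below its Gaussian mean by $x$ or more with probability at most

$$
n^K\exp\big(-c\min\{x^2/m,\,x\}\big), \tag{27}
$$

where $c>0$ is a constant.

**Proper subsets.** For nonempty $T\ne[K]$, the Gaussian mean of $\imath_T$ is

$$
n_0C(\alpha(T)g)+\sum_{i\in T}n_iC(g)=\alpha(T)\,nC(g)+n_0\big[C(\alpha(T)g)-\alpha(T)C(g)\big]-O(1).
$$

The bracket is bounded away from zero by strict concavity of $C$. Hence the mean exceeds $\gamma_T$ by at least a constant times $n^{3/4}$. By (27) with $m=n$, the test fails with probability $O(1/n)$.

**The full set.** Let $T=[K]$. By (27) with $m=n_0$, the shared block contributes at least $n_0C(g)-\sqrt n$ to $\imath_T$, except with probability $O(1/n)$.

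Let $n'=\sum_{i=1}^Kn_i$. Let $x$ and $Z'$ be the total input and the noise on the private blocks, so that $n'g-K\le\|x\|^2\le n'g$. These blocks contribute

$$
n'C(g)+\frac{\|x\|^2-n'g}{2(1+g)}+\frac{2\langle x,Z'\rangle-g(\|Z'\|^2-n')}{2(1+g)} .
$$

The second term is at least $-K/2$. Given $x$, rotational invariance shows that the last term is distributed as a sum of $n'$ centered i.i.d. variables. Their total variance is of order $n$ and at most $nV(g)$, and their third absolute moments are bounded. By the Berry–Esseen theorem, the last term is below $-\sqrt{V(g)n\log n}$ with probability at most $\Phi(-\sqrt{\log n})+O(n^{-1/2})=O(n^{-1/2})$.

Since $n_0+n'\ge n-K$, we get $\imath_{[K]}\ge\Lambda+\sqrt n-O(1)>\gamma_{[K]}$, except with probability $O(n^{-1/2})$. The error probability averaged over the ensemble is therefore $O(n^{-1/2})$, and some realization does at least as well. ∎
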